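\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\x}{\boldsymbol{x}}
\newcommand{\Prx}[1]{\operatorname{\mathbf{Pr}}\left[#1\right]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Oblivious Online Contention Resolution without Ramsey Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online contention resolution scheme (OCRS) is \emph{oblivious} if it knows
nothing about the probabilities with which elements are active. Fu, Lu, Tang,
Turkieltaub, Wu, Wu and Zhang (SOSA 2022) proved that the best selectability of
an oblivious single item OCRS is exactly $\frac1e$. Their proof of optimality
relies on the hypergraph Ramsey theorem.

We give a short elementary proof of their theorem. For optimality, we follow a
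single probability along the uniform instances on $1,2,\dots,n$ elements and sum
a telescoping inequality. This also gives an explicit bound: on $n$ elements, no
oblivious scheme has selectability above $\frac1e+\frac{2}{\ln n}$. The matching
guarantee follows from the AM--GM inequality.
\end{abstract}

\section{Introduction}

Contention Resolution Schemes (CRSs), due to Chekuri et al.~\cite{CVZ14}, turn a
random set that is feasible on average into a set that is always feasible, while
giving every element a fair chance to survive. Their online counterparts (OCRSs),
due to Feldman et al.~\cite{FSZ16}, are a standard route to prophet inequalities
and to algorithms for stochastic probing.

Most schemes are tuned to the distribution of the random set, and it is natural
to ask how much this knowledge is worth. When only one item may be selected, the
answer is known exactly. The optimal guarantee is $\frac12$ with the
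distribution~\cite{Alaei14}, and Fu et al.~\cite{FLT22} showed that it is
$\frac1e$ without it. Their optimal scheme fits in one sentence, but the proof
that nothing does better passes through Ramsey theory. In this work we show that
a few lines of elementary probability suffice. We begin with the definitions.

\subsection{Oblivious Schemes}

Let $\mathcal F$ be a downward-closed family of \emph{feasible} subsets of
$[n]=\{1,\dots,n\}$. An \emph{instance} is a point $\x$ in the convex hull of the
indicator vectors of feasible sets. Each element $i$ is \emph{active}
independently with probability $x_i$, and $R(\x)$ denotes the set of active
elements. In the \emph{single item} setting the feasible sets are those of size
at most one, so the instances are the vectors $\x\ge 0$ with $\sum_i x_i\le 1$.

\begin{definition}[\cite{CVZ14,FSZ16}]
A \emph{CRS} is a randomized procedure that sees $R(\x)$ and accepts a feasible
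subset of it. An \emph{OCRS} learns the status of the elements one at a time, in
an order fixed in advance, and must accept or reject each active element on
arrival. A CRS is \emph{$c$-balanced}, and an OCRS is \emph{$c$-selectable}, if on
every instance $\x$ (and every order) each element $i$ is accepted with
probability at least $cx_i$.
\end{definition}

\begin{definition}[\cite{FLT22}]
A scheme is \emph{oblivious} if the distribution of each of its decisions, given
what it has seen and done so far, does not depend on $\x$.
\end{definition}

We number the elements in order of arrival. An oblivious scheme may know $n$ and
the order, and it may treat different elements differently.

\subsection{Main Results}

We give a new proof of both halves of the main theorem of~\cite{FLT22}: there is a
$\frac1e$-selectable oblivious single item OCRS, and there is none with a larger
constant.

The harder half is optimality, which Fu et al.\ prove in three stages. They first
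bound the schemes whose decisions depend only on the number of active elements
seen. They then discretize an arbitrary scheme and apply the hypergraph Ramsey
theorem inductively, to find a set of elements on which it nearly has this form.
Finally they place a hard instance on that set and control the approximation
error.

Our proof in Section~\ref{sec:opt} needs none of these stages. Say that a scheme
\emph{wastes} a run if some element is active and yet nothing is accepted. A
scheme that beats $\frac1e$ must, on a long uniform instance, accept the last
element more often than the greedy rule would. It can do so only by using runs
that would otherwise be wasted. For an oblivious scheme, this forces the
probability of waste to drop by $\Omega(1/t)$ from the uniform instance on $t-1$
elements to the one on $t$ elements, for all large $t$. The harmonic series
diverges, so the probability would eventually be negative. The argument uses the
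same $n$ instances against every scheme. It rules out selectability
$\frac1e+\epsilon$ as soon as $n>e^{2/\epsilon}$, where the original proof takes
$n$ to be an iterated hypergraph Ramsey number.

For the other half we keep the scheme of~\cite{FLT22}. In Section~\ref{sec:sel} we
replace its analysis, an induction with a compactness argument and two exchange
cases, by a direct calculation.

Fu et al.\ also prove a separate negative result for graphic and transversal
matroids. For completeness, Section~\ref{sec:matroid} gives a condensed proof of
it. The argument in that section is theirs, and Section~\ref{sec:single} does not
use it.

\subsection{Further Related Works}

The Ramsey argument of~\cite{FLT22} adapts one of Correa et al.~\cite{CDFS19} for
prophet inequalities with an unknown distribution. Gravin et al.~\cite{GST22}
replace such arguments by explicit input distributions for online ordinal
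problems; in general their inputs need a range of tower size. Our telescoping sum
in effect gives weight $1/t$ to the instance of length $t$. Hiding a scale
parameter behind a nearly scale-invariant prior is an old idea, familiar from the
game of googol~\cite{Ferguson89}. We are not aware of an earlier proof of the
$\frac1e$ bound for oblivious OCRSs that avoids Ramsey theory.

Livanos~\cite{Livanos22} showed that $\frac1e$ is also optimal for \emph{greedy}
single item OCRSs. That class is incomparable with ours: greedy schemes may use
$\x$, and the optimal oblivious scheme of~\cite{FLT22} is not greedy. Dughmi et
al.~\cite{DLN26} recently showed that two samples of $R(\x)$ are necessary and
sufficient to recover the guarantee $\frac12$ for a single item. For general
matroids, polylogarithmically many samples give constant
selectability~\cite{FLT24,FSZ25}.

\section{The Optimal Oblivious Single Item OCRS}
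\label{sec:single}

The following scheme is oblivious and accepts at most one element.

\begin{definition}[\cite{FLT22}]
The \emph{First-or-Second} scheme tosses a fair coin. On heads it accepts the
first active element, and on tails it accepts the second, if that element exists.
\end{definition}

The main theorem of~\cite{FLT22} consists of the next two statements, the second
of which we give in a quantitative form.

\begin{theorem}\label{thm:sel}
The First-or-Second scheme is $\frac1e$-selectable.
\end{theorem}

\begin{theorem}\label{thm:opt}
If an oblivious single item OCRS on $n\ge2$ elements is $c$-selectable, then
$c\le\frac1e+\frac2{\ln n}$. In particular, for no $\epsilon>0$ is there an
oblivious single item OCRS that is $(\frac1e+\epsilon)$-selectable for all $n$.
\end{theorem}

\subsection{Analysis of Selectability}
\label{sec:sel}

Let $X$ be the number of active elements before $i$. Given that $i$ is active, the
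scheme accepts it with probability $\frac12\Prx{X\le1}$. So Theorem~\ref{thm:sel}
follows from the lemma below. The inequality is known, both from~\cite{FLT22} and
as a consequence of Hoeffding's comparison with the binomial
distribution~\cite{Hoeffding56}; we prove it directly.

\begin{lemma}
If $X$ is a sum of independent Bernoulli variables whose means $x_j$ sum to at
most $1$, then $\Prx{X\le1}\ge\frac2e$.
\end{lemma}

\begin{proof}
Adding a variable can only decrease $\Prx{X\le 1}$, so assume $\sum_jx_j=1$.
Assume also that every $x_j<1$, since otherwise $X=1$. Put
$P_j=\prod_{k\ne j}(1-x_k)$. Then $\Prx{X=1}=\sum_jx_jP_j$, and
$\Prx{X=0}=(1-x_j)P_j$ for every $j$. By the AM--GM inequality with weights $x_j$,
\[
\Prx{X\le1}=\sum_jx_j(2-x_j)P_j
\ \ge\ \prod_j\bigl((2-x_j)P_j\bigr)^{x_j}
=2\prod_j\Bigl(1-\frac{x_j}2\Bigr)^{x_j}(1-x_j)^{1-x_j}.
\]
The $j$-th factor of the last product is at least $e^{-x_j}$, because for
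$0\le x<1$,
\[
x\ln\Bigl(1-\frac x2\Bigr)+(1-x)\ln(1-x)
=-x+\sum_{k\ge2}\frac{x^k}{k-1}\Bigl(\frac1k-\frac1{2^{k-1}}\Bigr)\ge-x .
\]
Hence $\Prx{X\le1}\ge2e^{-\sum_jx_j}=\frac2e$.
\end{proof}

\subsection{Optimality}
\label{sec:opt}

We pass from the uniform instance on $t-1$ elements to the uniform instance on $t$
elements in two moves.
\begin{itemize}
\item We lower the activation probability from $\frac1{t-1}$ to $\frac1t$. By
obliviousness, this cannot increase the waste.
\item We add element $t$. By selectability, this decreases the waste by roughly
$(c-\frac1e)/t$ or more.
\end{itemize}

Fix a $c$-selectable oblivious OCRS on $[n]$. For $T\subseteq[t]$, let $g_t(T)$ be
the probability that it accepts none of the first $t$ elements when the active
ones among them are exactly $T$. Since the scheme is online and oblivious,
$g_t(T)$ depends neither on later elements nor on the instance.

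\begin{definition}
For $0\le t\le n$, the \emph{waste} on the first $t$ elements is
\[
W_t(p)=\sum_{\emptyset\ne T\subseteq[t]}g_t(T)\,p^{|T|}(1-p)^{t-|T|}.
\]
\end{definition}

Thus on any instance with $x_1=\dots=x_t=p$, the waste $W_t(p)$ is the probability
that some element of $[t]$ is active but none is accepted. Only active elements
can be accepted, so on such an instance
\begin{equation}\label{eq:waste}
W_t(p)=\Prx{\text{some element of $[t]$ is active}}
-\Prx{\text{some element of $[t]$ is accepted}}.
\end{equation}

\begin{lemma}\label{lem:mono}
For $1\le t\le n$, the function $W_t$ is nondecreasing on $[0,\frac1t]$.
\end{lemma}

\begin{proof}
The function $p^k(1-p)^{t-k}$ is nondecreasing on $[0,\frac kt]$, and every term
of $W_t$ is a nonnegative multiple of such a function with $k\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $w_0=0$ and $w_t=W_t(\frac1t)$ for $1\le t\le n$. We have
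$W_{t-1}(\frac1t)\le w_{t-1}$, trivially for $t=1$ and by Lemma~\ref{lem:mono} for
$t\ge2$. Now run the scheme on the instance with $x_1=\dots=x_t=\frac1t$ and all
other coordinates zero. Applying \eqref{eq:waste} to both $[t]$ and $[t-1]$, and
recalling that at most one element is accepted, we get
\begin{align*}
w_t-w_{t-1}&\le W_t(\tfrac1t)-W_{t-1}(\tfrac1t)\\
&=\Prx{\text{$t$ is the first active element}}-\Prx{\text{$t$ is accepted}}\\
&\le\frac1t\Bigl(1-\frac1t\Bigr)^{t-1}-\frac ct
\ \le\ \frac1t\Bigl(\frac1e+\frac1t-c\Bigr).
\end{align*}
The last step uses
$(1-\frac1t)^{t-1}=(1-\frac1t)^t+\frac1t(1-\frac1t)^{t-1}\le\frac1e+\frac1t$,
with $0^0=1$. Summing over $t=1,\dots,n$ gives
\[
0\le w_n\le\sum_{t=1}^n\frac1{t^2}-\Bigl(c-\frac1e\Bigr)\sum_{t=1}^n\frac1t .
\]
The first sum is less than $2$ and the second exceeds $\ln n$. Therefore
$c\le\frac1e+\frac2{\ln n}$.
\end{proof}

\section{Non-existence of Oblivious CRSs for Matroids}
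\label{sec:matroid}

A CRS \emph{with $s$ samples} does not know $\x$, but receives $s$ independent
copies of $R(\x)$ in addition to the active set. The case $s=0$ is the oblivious
one. We present the planting argument of~\cite{FLT22}, arranged to treat both
classes of matroids and every $s$ at once.

\begin{theorem}[\cite{FLT22}]
For every $c>0$ and $s\ge0$, there are a graphic matroid and a transversal matroid
that admit no $c$-balanced CRS with $s$ samples, and hence no $c$-selectable OCRS
with $s$ samples.
\end{theorem}

\begin{proof}
Choose an integer $M>2/c$, and let $q=M^{-(s+1)M}$ and $N=M/q$. Consider a matroid
on the grid $[N]\times[M]$, whose $N$ rows have $M$ elements each, such that
\begin{enumerate}
\item[(a)] the union of any one row and any one column is independent;
\item[(b)] the union of any $k$ rows has rank at most $k+M$.
\end{enumerate}
We give graphic and transversal examples below. Let $\x^i$ equal $1$ on row $i$
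and $\frac1M$ elsewhere. It is an instance by (a), being the average over $j$ of
the indicator vectors of the union of row $i$ and column $j$.

Suppose a $c$-balanced CRS exists. Give it $s$ samples and an active set in which
every element appears independently with probability $\frac1M$. Call a row
\emph{full} if all $s+1$ sets contain it. Each row is full with probability $q$,
so the expected number of full rows is $M$. Given that row $i$ is full, the input
is distributed exactly as under $\x^i$, and so the scheme accepts at least $cM$
elements of that row in expectation. The expected number of elements accepted from
full rows is therefore at least $Nq\cdot cM=cM^2$. By (b) it is at most $M+M$.
This contradicts $M>2/c$.

\smallskip\noindent\emph{Graphic matroids.}
Identify $(i,j)$ with the edge $u_iv_j$ of $K_{N,M}$. A row and a column together
form a tree, and $k$ rows touch at most $k+M$ vertices.

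\smallskip\noindent\emph{Transversal matroids.}
Join $(i,j)$ to a vertex $u_i$ and to all of $v_1,\dots,v_M$, and call a set of
grid elements independent if some matching covers it. For (a), match the given row
to $v_1,\dots,v_M$ and each remaining element $(i,j)$ of the column to $u_i$. For
(b), note that $k$ rows have at most $k+M$ neighbors.
\end{proof}

\end{document}
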